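\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\li}{\operatorname{li}}

\begin{document}

\title[Ratios and the prime number theorem]{The ratios conjecture, the prime number theorem and Euler products at the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Riemann Hypothesis and the two-over-two ratios conjecture, with any power saving in its error term. We prove that $\psi(x)=x+o(\sqrt x\log x)$, and hence that $\pi(x)=\li(x)+o(\sqrt x)$. The corresponding hypotheses for other $L$-functions give the Deep Riemann Hypothesis for Dirichlet characters, and the original asymptotic formula of Birch and Swinnerton-Dyer for $\prod_{p\le x}N_p/p$ with the analytic rank as exponent. In the version of the conjecture where paired shifts may approach zero, the error term falls to $O(\sqrt x(\log\log x)^2)$, with no exceptional set.
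\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1901 von Koch \cite{vK} showed that the Riemann Hypothesis implies
\[
\psi(x)=x+O(\sqrt x\log^2x).
\]
No smaller order of magnitude is known to follow from that hypothesis alone. Littlewood \cite{Li} proved that the error is $\Omega_\pm(\sqrt x\log\log\log x)$, and Montgomery \cite{Mo} conjectured that its maximal order is $\sqrt x(\log\log\log x)^2$. On the Riemann Hypothesis, Gallagher \cite{Ga} obtained the bound $O(\sqrt x(\log\log x)^2)$ outside a set of finite logarithmic measure. The difficulty is to deal with every $x$.

One intermediate estimate has a special significance, namely
\begin{equation}\label{eq:goal}
\psi(x)=x+o(\sqrt x\log x).
\end{equation}
The conjecture of Birch and Swinnerton-Dyer \cite{BSD} was first stated as
\begin{equation}\label{eq:bsd}
\prod_{p\le x}\frac{N_p}{p}\sim C(\log x)^r,
\end{equation}
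where $N_p$ counts the points of an elliptic curve modulo $p$. Goldfeld \cite{Gf} found that (\ref{eq:bsd}) implies the Riemann Hypothesis for the curve and forces $r$ to be its analytic rank. Conrad \cite{Co}, and Kuo and Murty \cite{KM}, then showed that (\ref{eq:bsd}) is equivalent to the analogue of (\ref{eq:goal}). Akatsuka \cite{Ak} gave a similar interpretation of (\ref{eq:goal}) itself. Such assertions about Euler products on the critical line are now called the Deep Riemann Hypothesis. The ordinary Riemann Hypothesis is known to give (\ref{eq:bsd}) outside an exceptional set \cite{Sh}.

It is natural to bring in the statistics of the zeros. Montgomery's pair correlation conjecture, which concerns zeros of height $T$ and frequencies $x\le T^A$, improves von Koch's bound to $o(\sqrt x\log^2x)$; see \cite{GM,HB}. Its range prevents it from going much further, since the zeros below $x^{1/A}$ are left untouched and their trivial contribution still has order $\sqrt x\log^2x$. Languasco, Perelli and Zaccagnini \cite{LPZ}, and Goldston and Suriajaya \cite{GS}, obtained stronger bounds by postulating pair correlation estimates in much longer ranges.

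The ratios conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ} predicts averages of quotients of $L$-functions with a power saving. Its usual range of uniformity is the one recorded by Conrey and Snaith \cite{CS}. Recently Gou, Wang and Xu \cite{GWX} applied conjectures of this kind to Landau's problems, including the existence of primes between consecutive squares.

In this paper we prove that the Riemann Hypothesis and the ratios conjecture, in its usual range, imply (\ref{eq:goal}) and (\ref{eq:bsd}). Section~\ref{sect:ratios} states the hypotheses and extracts from them the autocorrelation of $L'/L$. In Section~\ref{sect:twist} we bound the mean of $L'/L$ against $x^{it}$, with no upper limit on $x$. In Section~\ref{sect:zeros} this becomes a power saving in $\sum_{0<\gamma\le T}x^{i\gamma}$ for $x$ as large as $\exp(A\log^2T)$.

Section~\ref{sect:pnt} contains the main result, Theorem~\ref{theo:pnt}. We show there that the explicit formula may be cut off at height $\exp(c\sqrt{\log x})$, for any $c>0$, with an error $o(\sqrt x)$. This gives (\ref{eq:goal}). A wider range of shifts, also proposed in \cite{CS}, gives Gallagher's bound for all large $x$. Section~\ref{sect:euler} treats Euler products, and Section~\ref{sect:conn} gives two further consequences and compares them with earlier work.

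All of these results are conditional: we do not prove any case of the ratios conjecture. The Riemann Hypothesis for the $L$-function under discussion is a standing assumption. (A proof of it for Dirichlet $L$-functions has recently been announced; see \cite{Pi}. We make no use of that announcement.)

\section{The ratios conjecture}\label{sect:ratios}

\subsection{The $L$-functions}
Let $L(s)$ be the $L$-function of a unitary cuspidal automorphic representation of $GL_d$ over $\mathbb Q$, of conductor $Q$, which is tempered at every place. When $d=1$ we take it to come from a primitive Dirichlet character. The examples to keep in mind are $\zeta(s)$, $L(s,\chi)$ and the $L$-function of an elliptic curve over $\mathbb Q$, with its centre moved to $s=1/2$. Write
\[
L(s)=\sum_n\frac{a_L(n)}{n^s}=\prod_pL_p(s),\qquad
-\frac{L'}{L}(s)=\sum_n\frac{\Lambda_L(n)}{n^s},\qquad
\psi_L(x)=\sum_{n\le x}\Lambda_L(n),
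\]
so that $|\Lambda_L(n)|\le d\Lambda(n)$. Put $\overline L(s)=\overline{L(\overline s)}$. Let $m=1$ if $L=\zeta$, and $m=0$ otherwise. The non-trivial zeros $\rho=1/2+i\gamma$ are counted with multiplicity. Implied constants may depend on $L$ and on any parameter described as fixed, including $\epsilon>0$, whose value may change from line to line.

We need four standard facts \cite[Chapter 5]{IK}. The first is
\begin{equation}\label{eq:count}
\sum_{|\gamma|\le T}1=\frac d\pi T\log T+O(T),\qquad
\sum_{|\gamma-t|\le1}1\ll\log(|t|+2).
\end{equation}
Next, for $s=\sigma+it$ with $1/4\le\sigma\le3/4$,
\begin{equation}\label{eq:partial}
\frac{L'}{L}(s)=\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O(\log(|t|+2)).
\end{equation}
In the same strip the functional equation and Stirling's formula give
\begin{equation}\label{eq:fe}
\frac{L'}{L}(s)+\frac{\overline L'}{\overline L}(1-s)=g(s),\qquad
g(s)\ll\log(|t|+2),\qquad g'(s)\ll\frac1{|t|+1}.
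\end{equation}
Finally, for $2\le T\le x$,
\begin{equation}\label{eq:explicit}
\psi_L(x)=mx-\sum_{|\gamma|\le T}\frac{x^\rho}{\rho}+O\Big(\frac xT\log^2x\Big).
\end{equation}

\subsection{The conjecture}
With $s=1/2+it$, let
\[
R_L(\alpha,\beta,\lambda,\mu)=\int_0^T
\frac{L(s+\alpha)\,\overline L(1-s+\beta)}{L(s+\lambda)\,\overline L(1-s+\mu)}\,dt .
\]
Let $b(n)$ and $b^*(n)$ be the coefficients of $n^{-w}$ in $L(w+\alpha)/L(w+\lambda)$ and $\overline L(w+\beta)/\overline L(w+\mu)$. The diagonal sum
\begin{equation}\label{eq:Y}
Y(\alpha,\beta,\lambda,\mu)=\sum_{n}\frac{b(n)b^*(n)}{n}
\end{equation}
converges absolutely when the four shifts have positive real parts. If their real parts are at most $1/10$ in absolute value, its Euler factor at $p$ is
\[
1+\frac{|a_L(p)|^2}{p}\,(p^{-\alpha}-p^{-\lambda})(p^{-\beta}-p^{-\mu})+O(p^{-8/5}).
\]

Let $Z(s)$ be the Rankin--Selberg $L$-function of $L$ with $\overline L$. Thus $Z=\zeta$ when $d=1$, and $Z(s)=\zeta(s)L(s,\mathrm{sym}^2E)$ for an elliptic curve. In the half-plane $\Re s>0$ the only singularity of $Z$ is a simple pole at $s=1$, with residue $z_0$ say, and $Z$ has polynomial growth in vertical strips. Comparing Euler factors continues $Y$ meromorphically:
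\begin{equation}\label{eq:YZ}
Y(\alpha,\beta,\lambda,\mu)=
\frac{Z(1+\alpha+\beta)Z(1+\lambda+\mu)}{Z(1+\alpha+\mu)Z(1+\beta+\lambda)}\,
A_L(\alpha,\beta,\lambda,\mu).
\end{equation}
Here $A_L$ is an absolutely convergent Euler product, holomorphic and bounded when all four real parts are less than $1/10$ in absolute value.

\begin{conjecture}[Conrey, Farmer and Zirnbauer \cite{CFZ}]\label{conj:ratios}
For shifts constrained as described below,
\begin{multline}\label{eq:ratios}
R_L(\alpha,\beta,\lambda,\mu)=T\,Y(\alpha,\beta,\lambda,\mu)\\
+Y(-\beta,-\alpha,\lambda,\mu)\int_0^T\Big(Q\Big(\frac t{2\pi}\Big)^{d}\Big)^{-\alpha-\beta}dt
+O(T^{1/2+\epsilon}).
\end{multline}
\end{conjecture}

For $\zeta(s)$ the constraints in \cite[Section 2.1]{CS} are $|\Re\alpha|,|\Re\beta|<1/4$ and $1/\log T\ll\Re\lambda,\Re\mu<1/4$, with imaginary parts $O(T^{1-\epsilon})$. In \cite[Remark 2.2]{CS} it is further proposed that a denominator shift may tend to zero faster, provided that a numerator shift accompanies it. For general $L$ the conjecture is discussed in \cite{BKS}.

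We need only a small part of this. Fix $0<\eta\le1/2$ and consider shifts of the form
\begin{equation}\label{eq:shifts}
\lambda=a+iu,\quad \mu=a-iv,\quad 0\le u,v\le T^\eta,\qquad
|\alpha-\lambda|\le\frac a2,\quad|\beta-\mu|\le\frac a2 .
\end{equation}

\medskip\noindent\textbf{Hypothesis $\mathrm R(\eta)$.}
\emph{For every fixed $c>0$ and $\epsilon>0$, formula (\ref{eq:ratios}) holds for $L$ and for $\overline L$ with error $O(T^{1-\eta+\epsilon})$, uniformly for large $T$ and for the shifts (\ref{eq:shifts}) with $c/\log T\le a\le1/\log T$.}

\medskip\noindent\textbf{Hypothesis $\mathrm R^+(\eta)$.}
\emph{The same holds uniformly for $T^{-\eta/2}\le a\le1/\log T$.}

\begin{remark}
Conjecture \ref{conj:ratios} in its usual range contains $\mathrm R(1/2)$. Hypothesis $\mathrm R^+(\eta)$ is a precise version of the extension to paired shifts. Any positive $\eta$ will be enough for (\ref{eq:goal}) and (\ref{eq:bsd}).
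\end{remark}

\subsection{The logarithmic derivative}
Call $a$ \emph{admissible} if it lies in the range of whichever hypothesis is being assumed. Let $T$ be large, let $a$ be admissible, and put
\[
f(t)=\frac{L'}{L}\Big(\frac12+a+it\Big).
\]
As in \cite[Theorem 2.5]{CS}, we apply $\partial^2/\partial\alpha\,\partial\beta$ to (\ref{eq:ratios}) at $\alpha=\lambda$, $\beta=\mu$. The left side becomes $\int_0^Tf(t+u)\overline{f(t+v)}\,dt$.

Both main terms are holomorphic on the bidisc in (\ref{eq:shifts}). Indeed, on that bidisc all four shifts have positive real part, and $1/Z(1-\alpha+\lambda)$ and $1/Z(1-\beta+\mu)$ are evaluated close to the point $1$. By Cauchy's inequality the error term therefore becomes $O(a^{-2}T^{1-\eta+\epsilon})$.

Write $z=\lambda+\mu=2a+i(u-v)$. At $\alpha=\lambda$ we have $\partial b(n)/\partial\alpha=-\Lambda_L(n)n^{-\lambda}$, and similarly for $b^*$. So by (\ref{eq:Y}) the first main term gives
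\[
T\sum_n\frac{|\Lambda_L(n)|^2}{n^{1+z}}.
\]
In the second main term the factors $1/Z(1-\alpha+\lambda)$ and $1/Z(1-\beta+\mu)$ vanish at the centre of the bidisc, so the derivatives must fall on them. We obtain
\[
z_0^{-2}Z(1-z)Z(1+z)A_L(-\mu,-\lambda,\lambda,\mu)
\int_0^T\Big(Q\Big(\frac t{2\pi}\Big)^d\Big)^{-z}dt .
\]
Since $0<\Re z\le2/\log T$ and $|z|\ge2a$, the convexity bound gives $Z(1\pm z)\ll a^{-1}T^\epsilon$. Direct evaluation shows that the integral is $O(T/(1+|u-v|))$. This proves:

\begin{theorem}\label{theo:auto}
Assume $\mathrm R(\eta)$ or $\mathrm R^+(\eta)$, and let $a$ be admissible. Uniformly for $0\le u,v\le T^\eta$,
\begin{multline*}
\int_0^Tf(t+u)\overline{f(t+v)}\,dt
=T\sum_n\frac{|\Lambda_L(n)|^2}{n^{1+2a+i(u-v)}}\\
+O\bigg(\frac{T^{1+\epsilon}}{a^2}\Big(\frac1{1+|u-v|}+\frac1{T^\eta}\Big)\bigg).
\end{multline*}
\end{theorem}

\section{A twisted first moment}\label{sect:twist}

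We now estimate
\[
I(y)=\int_0^Tf(t)y^{it}\,dt,\qquad y=x\ \text{ or }\ y=1/x,\qquad x\ge2.
\]
The method is van der Corput's. For sums over zeros it appears in the lemma of Heath-Brown and Goldston \cite{HBG}, which was developed in \cite{FSZ,LPZ,GS}. Large imaginary shifts in the ratios conjecture are used for a similar localization in \cite[Section 5]{GWX}. For our purpose it is essential that the estimate should not deteriorate as $x$ grows.

By (\ref{eq:count}), (\ref{eq:partial}) and the Riemann Hypothesis,
\begin{equation}\label{eq:fbound}
f(t)\ll a^{-1}\log T\qquad(0\le t\le2T).
\end{equation}
Let $U=T^\eta$. Translating the variable by $u$ and averaging over $0\le u\le U$, we get
\[
I(y)=\frac1U\int_0^Ty^{it}\int_0^Uf(t+u)y^{iu}\,du\,dt+O(a^{-1}U\log T).
\]
The Cauchy--Schwarz inequality then gives
\[
|I(y)|^2\ll\frac T{U^2}\int_0^U\!\!\int_0^Uy^{i(u-v)}
\int_0^Tf(t+u)\overline{f(t+v)}\,dt\,du\,dv+\frac{U^2\log^2T}{a^2}.
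\]
We insert Theorem \ref{theo:auto}. The integral of $1/(1+|u-v|)$ over the square is $O(U\log T)$, and $U^2\le T^{2-\eta}$. Hence
\begin{equation}\label{eq:ID}
|I(y)|^2\ll\frac{T^2}{U^2}D(y)+\frac{T^{2-\eta+\epsilon}}{a^2},
\qquad
D(y)=\sum_n\frac{|\Lambda_L(n)|^2}{n^{1+2a}}\bigg|\int_0^U\Big(\frac yn\Big)^{iu}du\bigg|^2 .
\end{equation}

The integral in $D(y)$ has absolute value at most $\min(U,2/|\log(y/n)|)$. The terms with $|\log(y/n)|\ge\log2$ therefore contribute
\[
\ll\sum_n\frac{\Lambda(n)\log n}{n^{1+2a}}\ll\frac1{a^2}.
\]
Other terms occur only when $y=x$ and $x/2<n<2x$. For these we use $n^{-2a}\log^2n\ll a^{-2}$ and $|\log(x/n)|\gg|n-x|/x$. Their contribution is
\[
\ll\frac1{a^2x}\sum_n\min\Big(U^2,\frac{x^2}{(n-x)^2}\Big)
\ll\frac1{a^2}\Big(U+\frac{U^2}x\Big).
\]
Substituting these bounds in (\ref{eq:ID}), we arrive at:

\begin{theorem}\label{theo:twist}
Assume $\mathrm R(\eta)$ or $\mathrm R^+(\eta)$, and let $a$ be admissible. Uniformly for all $x\ge2$,
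\[
\int_0^T\frac{L'}{L}\Big(\frac12+a+it\Big)x^{\pm it}\,dt
\ll a^{-1}T^{1+\epsilon}\big(T^{-\eta/2}+x^{-1/2}\big).
\]
\end{theorem}

\section{Exponential sums over zeros}\label{sect:zeros}

Let
\[
S(x,T)=\sum_{0<\gamma\le T}x^{i\gamma}.
\]
For $\zeta(s)$, Gonek's uniform version of Landau's formula \cite{Go} detects cancellation in this sum for $x$ up to about $T^2$. Gonek conjectured that $S(x,T)\ll Tx^{-1/2+\epsilon}+T^{1/2}x^\epsilon$. Even that bound gives nothing when $x$ exceeds every fixed power of $T$, which is the range we need.

Let $T$ be large and $x\ge2$. Fix $t_0\in(0,1)$ which is not an ordinate. By (\ref{eq:count}) we may choose $T_1\in[T,T+1]$ at distance $\gg1/\log T$ from all ordinates. We integrate
\[
\frac1{2\pi i}\,\frac{L'}{L}(s)\,x^{s-1/2}
\]
around the rectangle with vertical sides $\Re s=1/2\pm a$ and horizontal sides $\Im s=t_0$ and $\Im s=T_1$. The residues add up to $S(x,T)+O(\log T)$. By (\ref{eq:partial}), the horizontal sides contribute $O(ax^a\log^2T)$.

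On the left side (\ref{eq:fe}) gives
\[
\frac{L'}{L}\Big(\frac12-a+it\Big)=g\Big(\frac12-a+it\Big)-\overline{f(t)}.
\]
One integration by parts shows that the term with $g$ contributes $O(\log T)$. Using (\ref{eq:fbound}) to replace the range $[t_0,T_1]$ by $[0,T]$, we find that
\[
S(x,T)=\frac{x^a}{2\pi}I(x)+\frac{x^{-a}}{2\pi}\overline{I(1/x)}+O(x^aa^{-1}\log T).
\]
By Theorem \ref{theo:twist}, for every admissible $a$,
\begin{equation}\label{eq:Sa}
S(x,T)\ll x^aa^{-1}T^{1+\epsilon}\big(T^{-\eta/2}+x^{-1/2}\big).
\end{equation}

The only cost of a large $x$ is the factor $x^a$, and the power saving can absorb it. (Wang and Xu \cite{WX} absorb such a factor to treat character sums whose length is any power of the modulus.) Suppose that $\mathrm R(\eta)$ holds and that $\log x\le A\log^2T$, with $A\ge1$ fixed. For fixed $\epsilon<1$ the value
\[
a=\frac{\epsilon}{A\log T}
\]
is admissible, and it gives $x^a\le T^\epsilon$.

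Now suppose that $\mathrm R^+(\eta)$ holds. If $\log(xT)\le T^{\eta/2}$ we take $a=1/\log(xT)$, and then $x^aa^{-1}\ll T^\epsilon\log x$. Otherwise $\log x\gg T^{\eta/2}$, and the trivial bound $S(x,T)\ll T\log T$ is already $O(T^{1-\eta/2+\epsilon}\log x)$. Bounded values of $T$ are trivial under either hypothesis, so we have:

\begin{theorem}\label{theo:zeros}
Let $x,T\ge2$. If $\mathrm R(\eta)$ holds and $A>0$ is fixed, then
\[
\sum_{0<\gamma\le T}x^{i\gamma}\ll T^{1+\epsilon}\big(T^{-\eta/2}+x^{-1/2}\big)
\qquad\text{for }x\le\exp(A\log^2T).
\]
If $\mathrm R^+(\eta)$ holds, then for all $x$
\[
\sum_{0<\gamma\le T}x^{i\gamma}\ll T^{1+\epsilon}\big(T^{-\eta/2}+x^{-1/2}\big)\log x .
\]
\end{theorem}

\begin{remark}\label{rem:neg}
The same bounds hold for the sum over $-T\le\gamma<0$, since it is the complex conjugate of the sum $S(x,T)$ formed from $\overline L$.
\end{remark}

\section{The error term in the prime number theorem}\label{sect:pnt}

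\subsection{A short explicit formula}
Let $2\le T\le x$. By partial summation,
\begin{equation}\label{eq:tail}
\sum_{T<\gamma\le x}\frac{x^{i\gamma}}{\rho}
\ll\frac{|S(x,T)|}T+\frac{|S(x,x)|}x+\int_T^x\frac{|S(x,t)|}{t^2}\,dt .
\end{equation}
For $T\le t\le x$ we have $x^{-1/2}\le t^{-\eta/2}$. If also $T\ge\exp(c\sqrt{\log x})$, then $x\le\exp(c^{-2}\log^2t)$. Under $\mathrm R(\eta)$, Theorem \ref{theo:zeros} then gives $S(x,t)\ll t^{1-\eta/2+\epsilon}$ throughout the range. Taking $\epsilon<\eta/2$, we see that (\ref{eq:tail}) is $O(T^{-\eta/2+\epsilon})$. Under $\mathrm R^+(\eta)$ the same holds for every $T\ge2$, with an additional factor $\log x$.

Remark \ref{rem:neg} covers the negative ordinates. We combine these estimates with (\ref{eq:explicit}), truncated at height $x$. Its error $O(\log^2x)$ is $O(\sqrt x\,T^{-\eta/2})$, and so we obtain:

\begin{theorem}\label{theo:short}
Assume $\mathrm R(\eta)$ and fix $c>0$. For large $x$ and $\exp(c\sqrt{\log x})\le T\le x$,
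\[
\psi_L(x)=mx-\sum_{|\gamma|\le T}\frac{x^\rho}\rho+O\big(\sqrt x\,T^{-\eta/2+\epsilon}\big).
\]
Under $\mathrm R^+(\eta)$ the formula holds for all $2\le T\le x$, with error $O(\sqrt x\,T^{-\eta/2+\epsilon}\log x)$.
\end{theorem}

\subsection{The low zeros}
The zeros that remain are few enough to be estimated trivially. By (\ref{eq:count}),
\begin{equation}\label{eq:low}
\sum_{|\gamma|\le T}\frac1{|\rho|}=\frac d{2\pi}\log^2T+O(\log T).
\end{equation}
Under $\mathrm R(\eta)$ we take $T=\exp(c\sqrt{\log x})$ in Theorem \ref{theo:short}, and find that
\[
\limsup_{x\to\infty}\frac{|\psi_L(x)-mx|}{\sqrt x\log x}\le\frac{dc^2}{2\pi}.
\]
The left side does not depend on $c$, so it is zero.

Under $\mathrm R^+(\eta)$ we take $T=(\log x)^B$ with a fixed $B>2/\eta$. For small $\epsilon$ the error in Theorem \ref{theo:short} is $o(\sqrt x)$, while (\ref{eq:low}) is asymptotic to $dB^2(\log\log x)^2/2\pi$. Letting $B$ decrease to $2/\eta$ completes the proof of our main result.

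\begin{theorem}\label{theo:pnt}
Assume the Riemann Hypothesis for $L$, and $\mathrm R(\eta)$ for some $\eta>0$. Then
\[
\psi_L(x)=mx+o(\sqrt x\log x).
\]
If $\mathrm R^+(\eta)$ holds, then
\[
\limsup_{x\to\infty}\frac{|\psi_L(x)-mx|}{\sqrt x\,(\log\log x)^2}\le\frac{2d}{\pi\eta^2}.
\]
\end{theorem}

On the Riemann Hypothesis we have
\[
\pi(x)-\li(x)=\frac{\psi(x)-x}{\log x}+O\Big(\frac{\sqrt x}{\log x}\Big);
\]
see \cite[Section 13.1]{MV}. The case $L=\zeta$ therefore gives:

\begin{corollary}
Assume the Riemann Hypothesis and $\mathrm R(\eta)$ for $\zeta(s)$. Then
\[
\pi(x)=\li(x)+o(\sqrt x).
\]
Under $\mathrm R^+(\eta)$ the error is $O(\sqrt x(\log\log x)^2/\log x)$.
\end{corollary}

\begin{remark}
Suppose that the formula in $\mathrm R(\eta)$ is assumed only for the single value $a=1/\log T$. Then $x^a\le T^{\eta/4}$ in (\ref{eq:Sa}) as soon as $\log^2T\ge(4/\eta)\log x$. The same argument then gives $\psi(x)=x+O(\sqrt x\log x)$ and $\pi(x)=\li(x)+O(\sqrt x)$.
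\end{remark}

\section{Euler products at the central point}\label{sect:euler}

In this section $L$ is attached either to a primitive non-principal character $\chi$ or to an elliptic curve $E$ over $\mathbb Q$. Let $r$ be its order of vanishing at $s=1/2$, and let $\gamma_0$ be Euler's constant. The passage from a bound for $\psi_L$ to the Euler product is due to Conrad \cite{Co} and to Kuo and Murty \cite{KM}, following Goldfeld \cite{Gf}. We carry it out in order to obtain a rate of convergence.

\subsection{The general formula}
Set $\kappa=1$ for a real character, $\kappa=0$ for a non-real character, and $\kappa=-1$ for an elliptic curve. For $p\nmid Q$, the value of $\Lambda_L(p^2)$ is $\chi(p)^2\log p$ or $(a_L(p)^2-2)\log p$. The prime number theorems for $\chi^2$ and for $Z(s)$ \cite[Chapter 5]{IK} therefore give
\[
\sum_{p\le x}\frac{\Lambda_L(p^2)}p=\kappa\log x+O(1).
\]
Let
\[
P(x)=\sum_{2\le n\le x}\frac{\Lambda_L(n)}{\sqrt n\log n}.
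\]
The prime powers $p^k>x$ with $k\ge3$ satisfy $\sum p^{-k/2}\ll x^{-1/6}$. Expanding each logarithm as a power series, we get
\begin{equation}\label{eq:logprod}
\begin{split}
\sum_{p\le x}\log L_p(\tfrac12)
&=P(x)+\sum_{\sqrt x<p\le x}\frac{\Lambda_L(p^2)}{2p\log p}+O(x^{-1/6})\\
&=P(x)+\frac\kappa2\log2+O\Big(\frac1{\log x}\Big).
\end{split}
\end{equation}

Put $k(y)=1/(2\log y)+1/\log^2y$. By partial summation,
\[
P(x)=\frac{\psi_L(x)}{\sqrt x\log x}+\int_2^x\frac{\psi_L(y)}{y^{3/2}}\,k(y)\,dy .
\]
The central zero contributes $-2r\sqrt y$ to $\psi_L(y)$. We remove it and write
\[
G(y)=\int_2^y\frac{\psi_L(w)+2r\sqrt w}{w^{3/2}}\,dw .
\]
Inserting (\ref{eq:explicit}) with $T=w$ and integrating term by term, we see that
\[
G(y)\ll1+\sum_{\gamma\ne0}\frac1{|\rho\gamma|}\ll1 .
\]
Since $k$ decreases to zero, $\int_2^xk\,dG$ equals a constant plus $O(1/\log x)$. Thus, for some constant $c_0$,
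\begin{equation}\label{eq:P}
P(x)=-r\log\log x+c_0+\frac{\psi_L(x)}{\sqrt x\log x}+O\Big(\frac1{\log x}\Big).
\end{equation}

Now assume $\mathrm R(\eta)$. By Theorem \ref{theo:pnt} the third term in (\ref{eq:P}) tends to zero. The Dirichlet series for $\log L(s)$ then converges for $\Re s>1/2$, and as $\sigma\to0^+$,
\[
\log L(\tfrac12+\sigma)=\sigma\int_0^\infty P(e^w)e^{-\sigma w}\,dw
=r\log\sigma+r\gamma_0+c_0+o(1).
\]
Hence $e^{c_0}=e^{-r\gamma_0}L^{(r)}(1/2)/r!$. Together with (\ref{eq:logprod}) and (\ref{eq:P}), this yields:

\begin{theorem}\label{theo:euler}
Assume the Riemann Hypothesis and $\mathrm R(\eta)$ for $L$. Then
\[
\prod_{p\le x}L_p(\tfrac12)=
\frac{2^{\kappa/2}L^{(r)}(1/2)}{r!\,(e^{\gamma_0}\log x)^r}\,\big(1+o(1)\big).
\]
Under $\mathrm R^+(\eta)$ the term $o(1)$ is $O((\log\log x)^2/\log x)$.
\end{theorem}

\subsection{Elliptic curves}
Let $N_p$ be the number of non-singular points on a minimal model of $E$ modulo $p$. Then $L_p(1/2)=p/N_p$ for every $p$. In the classical normalization, where $L(E,s)$ has its centre at $s=1$, Theorem \ref{theo:euler} reads as follows.

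\begin{corollary}
Assume the Riemann Hypothesis and $\mathrm R(\eta)$ for the $L$-function of $E$, and let $r$ be the analytic rank. Then
\[
\prod_{p\le x}\frac{N_p}p\sim\frac{\sqrt2\,e^{r\gamma_0}\,r!}{L^{(r)}(E,1)}\,(\log x)^r .
\]
\end{corollary}

This says nothing about the equality of the analytic and algebraic ranks.

\subsection{Chebyshev's bias}
For the non-principal character modulo $4$ we have $r=0$ and $\kappa=1$. By (\ref{eq:logprod}) and (\ref{eq:P}), the series $\sum_p\log L_p(1/2)$ converges. For odd $p$ its terms are $\chi(p)p^{-1/2}+1/(2p)+O(p^{-3/2})$. We recover the formula which Aoki and Koyama \cite{AK} derived from the Deep Riemann Hypothesis.

\begin{corollary}
Assume the Riemann Hypothesis and $\mathrm R(\eta)$ for this character. Then, for some constant $c_1$,
\[
\sum_{\substack{p\le x\\p\equiv3\ (4)}}\frac1{\sqrt p}-
\sum_{\substack{p\le x\\p\equiv1\ (4)}}\frac1{\sqrt p}
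=\frac12\log\log x+c_1+o(1).
\]
\end{corollary}

\section{Further connections with the literature}\label{sect:conn}

In this section $L=\zeta$.

\subsection{Primes in short intervals}
Gou, Wang and Xu \cite[Section 5]{GWX} find primes between consecutive squares by estimating a local mean square and then using the monotonicity of $\psi$. Theorem \ref{theo:zeros} gives a pointwise estimate directly. We record it for comparison; the application to Legendre's problem is theirs.

For $1\le t\le x\le y\le2x$ we have
\begin{equation}\label{eq:Sy}
S(y,t)\ll t^{1-\eta/2}x^\epsilon .
\end{equation}
This follows from Theorem \ref{theo:zeros} when $t\ge\exp(\sqrt{\log2x})$, and is trivial otherwise. Let $1\le h\le x$ and $T=x/h$. By (\ref{eq:explicit}),
\[
\psi(x+h)-\psi(x)-h=-\sum_{|\gamma|\le x}\frac{(x+h)^\rho-x^\rho}\rho+O(\log^2x).
\]
The part of the sum with $|\gamma|\le T$ equals
\[
2\,\Re\int_x^{x+h}\frac{S(y,T)}{\sqrt y}\,dy\ll x^{1/2+\epsilon}T^{-\eta/2}.
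\]
In the remaining part we treat $(x+h)^\rho$ and $x^\rho$ separately. Partial summation with (\ref{eq:Sy}) gives the same bound for each. Thus:

\begin{theorem}
Assume the Riemann Hypothesis and $\mathrm R(\eta)$ for $\zeta(s)$. Uniformly for $1\le h\le x$,
\[
\psi(x+h)-\psi(x)=h+O\big(x^{(1-\eta)/2+\epsilon}h^{\eta/2}\big).
\]
For $\eta=1/2$ this is an asymptotic formula whenever $h\ge x^\theta$ with a fixed $\theta>1/3$.
\end{theorem}

\subsection{Fractional parts of the ordinates}
Fix $\xi>0$. Put $x_j=e^{2\pi j\xi}$, and let
\[
g_\xi(w)=-\frac1\pi\sum_{j\ge1}\frac{\Lambda(x_j)}{\sqrt{x_j}}\cos(2\pi jw),
\]
where $\Lambda$ is zero at non-integers. Ford and Zaharescu conjectured that $g_\xi$ is the second-order density of the fractional parts $\{\xi\gamma\}$ on intervals; see \cite[Conjecture 1]{FSZ}. Ford, Soundararajan and Zaharescu \cite[Theorem 2]{FSZ} proved that on the Riemann Hypothesis this holds if, for every fixed $A$, one has $S(x,T)=o(T)$ uniformly for $T^2(\log T)^{-5}\le x\le T^A$. They also derived that condition from a sharp form of the pair correlation conjecture. Theorem \ref{theo:zeros} supplies it with a power saving, and so we have:

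\begin{corollary}
Assume the Riemann Hypothesis and $\mathrm R(\eta)$ for $\zeta(s)$. Let $N(T)$ count the ordinates in $(0,T]$. Uniformly for intervals $J\subset[0,1)$,
\[
\#\{0<\gamma\le T:\{\xi\gamma\}\in J\}=|J|\,N(T)+T\int_Jg_\xi(w)\,dw+o(T).
\]
\end{corollary}

\section{Conclusion}
A power saving at distance $1/\log T$ from the critical line controls the phases $x^{i\gamma}$ for $\log x$ up to the order of $\log^2T$. The zeros which escape this control contribute at most a multiple of $\sqrt x\log x$ to the explicit formula, and the multiple tends to zero with the constant $c$ in $\mathrm R(\eta)$. The usual range of the ratios conjecture therefore reaches precisely the estimate needed for Euler products at the central point.

Under $\mathrm R^+(\eta)$, Theorem \ref{theo:short} reduces Montgomery's conjecture on the maximal order of $\psi(x)-x$ to a question about the zeros below a fixed power of $\log x$. Our method gives no cancellation among those zeros. We expect that further progress will require information about their linear independence.

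\end{document}
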